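\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\KS}{\boldsymbol{\delta}}
\newcommand{\dd}{{\mathsf d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\begin{document}

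\title{Berry--Esseen bounds for Kabanov--Skorohod integrals\\
under minimal moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We bound the Wasserstein and the Kolmogorov distance between a
Kabanov--Skorohod integral on a general Poisson space and a normal random
variable by a single truncated third moment, built from the integrand and
its first two difference operators. The bound is attained, up to an
absolute constant, by every non-negative deterministic integrand. For
general Poisson functionals we show that the three Wasserstein terms of
the second order Poincar\'e inequality also control the Kolmogorov
distance, and that moments of order $p\in(2,3]$ give the optimal Lyapunov
rate. The proof for the Kolmogorov distance combines integration by parts
with a localised interpolation of characteristic functions.
\end{abstract}

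\noindent
{\bf Keywords:} Kabanov--Skorohod integral, Poisson process, Berry--Esseen
bound, second order Poincar\'e inequality, Malliavin calculus

\vspace{0.1cm}
\noindent
{\bf AMS MSC 2020:} Primary: 60F05; secondary: 60G55, 60H05, 60H07

\section{Introduction}

Throughout, $\eta$ is a \emph{Poisson process} whose intensity measure
$\lambda$ is a $\sigma$-finite measure on a measurable space
$(\BX,\mathcal X)$. We view $\eta$ as a random element of the space $\bN$
of $\sigma$-finite counting measures on $\BX$; see \cite{LP}. The
\emph{Kabanov--Skorohod integral} (KS-integral) $\KS$ is the adjoint of
the difference operator. It acts on measurable functions
$G\colon\bN\times\BX\to\R$, and for integrable $G$ in its domain one has
\begin{equation}\label{epath}
\KS(G)=\int G_z(\eta-\delta_z)\,\eta(dz)-\int G_z(\eta)\,\lambda(dz),
\end{equation}
with $\delta_z$ the Dirac measure at $z$; see \cite[Theorem~6]{Last}.

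Last, Molchanov and Schulte \cite[Theorem~2.1]{LMS} compared a KS-integral
of unit variance with a standard normal random variable $N$. Their bounds
for the Wasserstein and the Kolmogorov distance are
\begin{equation}\label{eLMS}
\begin{split}
d_W(\KS(G),N)&\le T_1+T_2+T_3+T_4+T_5,\\
d_K(\KS(G),N)&\le T_1+T_2+T_6+2(T_7+T_8+T_9),
\end{split}
\end{equation}
where the $T_i$ are formed from mixed third and fourth moments of $G$ and
its differences. The second bound requires seven integrability conditions
and contains differences of order three. For a deterministic integrand $f$
it equals $2(\int f^4\,d\lambda)^{1/2}$. The theory of independent sums
gives much more in this case: by \cite{Osipov,Feller68}, the error is at
most a multiple of $\int f^2\wedge|f|^3\,d\lambda$, where $\wedge$ denotes
the minimum. That estimate contains the theorems of Lindeberg, Lyapunov
and Berry--Esseen.

There is a similar gap for general Poisson functionals. The
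Malliavin--Stein method of \cite{PSTU} was adapted to the Kolmogorov
distance in \cite{Schulte,ET,LPY}. The second order Poincar\'e
inequalities of Last, Peccati and Schulte \cite{LPS} have three terms for
$d_W$ and six for $d_K$. The most recent refinement, by Trauthwein and
Yukich \cite{TY}, has five terms for $d_K$, all involving fourth moments.
Trauthwein \cite{Tr} lowered the order of the moments to any $p>2$. If
the variance is of order $t$, her bounds typically give the rate
$t^{-(p-2)/p}$, and she left open whether this is optimal. For
$p\in(2,3]$, the rate for independent or locally dependent summands is
$t^{-(p-2)/2}$; see \cite{CS}.

In this paper we close both gaps. We prove that
\begin{equation}\label{eintro}
\max\{d_W(\KS(G),N),d_K(\KS(G),N)\}
\le 224\,\BE\int M_x^2\wedge M_x^3\,\lambda(dx),
\end{equation}
where $M_x$ is an explicit expression in $G$ and its first two differences
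which equals $|f(x)|$ for a deterministic integrand. Of the seven
conditions in \cite{LMS} we keep only the two that define $\KS(G)$ and
give its variance. For general functionals we obtain a Kolmogorov bound
with three terms, which up to an absolute constant is never larger than
the bounds of \cite{LPS,TY}, and we obtain the rate $t^{-(p-2)/2}$. One
might hope that $T_1+\dots+T_5$ also controls the Kolmogorov distance. We
show that this is false.

Our argument for $d_K$ does not use the Stein equation. For $X=\KS(G)$,
integration by parts gives
\[
\BE Xe^{ivX}=\BE A(v)e^{ivX},\qquad
A(v):=\int G_x\big(e^{ivD_xX}-1\big)\,\lambda(dx).
\]
If $A$ were deterministic, this would be a differential equation for the
characteristic function, as in Tikhomirov's method \cite{Tikh}. We keep
$A$ random and interpolate between $e^{i\xi X}$ and
$\exp(i\int_0^\xi A(v)\,dv)$. Interpolations with a random variance were
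used for Skorohod integrals on the Wiener space in \cite{NNP} and, in the
frequency domain and with a truncation functional, in \cite{NY}; see
\cite{Herry} for related results on the Poisson space. Here we retain the
whole exponent, not only its quadratic part, and we localise with one
cut-off that serves all relevant frequencies at once. This is why neither
a logarithm nor a further difference operator appears.

The results are stated in Section~\ref{smain}, and Section~\ref{spre}
collects the tools. The basic estimate is proved in Sections~\ref{sW} and
\ref{sK}, and its consequences in Section~\ref{scons}.
Section~\ref{sapp} treats integrands with summable interactions, and
Section~\ref{slower} contains the lower bounds.

\section{Main results}\label{smain}

Write $\Lip(1)$ for the set of functions on $\R$ with Lipschitz constant
at most one and $\Phi$ for the distribution function of $N$. For an
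integrable random variable $X$ put
\[
d_W(X,N):=\sup_{h\in\Lip(1)}|\BE h(X)-\BE h(N)|,\qquad
d_K(X,N):=\sup_{z\in\R}|\BP(X\le z)-\Phi(z)|,
\]
and let $\dd(X,N)$ be the larger of the two. The \emph{difference
operators} of $H\colon\bN\to\C$ are $D_xH(\mu):=H(\mu+\delta_x)-H(\mu)$
and $D^2_{x,y}H:=D_yD_xH$. The argument $\eta$ is usually omitted. We
write $H\in\dom D$ if $\BE H^2<\infty$ and
$\BE\int(D_xH)^2\,\lambda(dx)<\infty$. Let
\[
\psi(t):=|t|\wedge t^2,\qquad \Psi(t):=t^2\wedge|t|^3,\qquad t\in\R.
\]

We consider measurable $G\colon\bN\times\BX\to\R$ with
\begin{equation}\label{eA}
\BE\int G_x^2\,\lambda(dx)<\infty,\qquad
\BE\int(D_yG_x)^2\,\lambda^2(d(x,y))<\infty.
\end{equation}
By \cite[Proposition~2.3]{LPS}, $X:=\KS(G)$ is then defined and centred,
and
\begin{equation}\label{evar}
\BE X^2=\BE\int G_x^2\,\lambda(dx)
+\BE\int D_xG_y\,D_yG_x\,\lambda^2(d(x,y)).
\end{equation}
We regard $X$ as a measurable function on $\bN$ and define
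\[
S_y:=\int\Big(|D_yG_x|\,|D_xX|+|G_x+D_yG_x|\,|D^2_{x,y}X|\Big)\,\lambda(dx),
\]
as well as
\begin{align*}
U_1&:=\BE\int|G_x|\,\psi(D_xX)\,\lambda(dx),\\
U_2&:=\BE\int|G_y|\,(1\wedge S_y)\,\lambda(dy),\\
U_3&:=\BE\int\psi(S_y)\,\lambda(dy).
\end{align*}
All our upper bounds derive from the following estimate.

\begin{theorem}\label{tbasic}
Let $G$ satisfy \eqref{eA}, and let $X=\KS(G)$ satisfy $\BE X^2=1$ and
\begin{equation}\label{eB}
\BE\int|G_xD_xX|\,\lambda(dx)<\infty.
\end{equation}
Then
\[
d_W(X,N)\le8(U_1+U_2+U_3),\qquad d_K(X,N)\le16(U_1+U_2+U_3).
\]
\end{theorem}

The next bound is expressed through the integrand alone and does not need
\eqref{eB}. For non-negative measurable functions $a$ on $\BX$ and $b$ on
$\BX^2$ let
\[
m_x(a,b):=\max\bigg\{a_x,\ \int b_{x,y}\,\lambda(dy),\
\Big(\int b_{x,y}^2\,\lambda(dy)\Big)^{1/2}\bigg\}.
\]
For a measurable function $H$ on $\bN\times\BX$ let
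\[
J(H):=\int|H_z(\eta-\delta_z)|\,\eta(dz)+\int|H_z(\eta)|\,\lambda(dz).
\]
The quantity in \eqref{eintro} is $M_x:=m_x(a,b)$ with
\begin{equation}\label{eab}
a_x:=|G_x|+J(D_xG),\qquad
b_{x,y}:=|D_xG_y|+|D_yG_x|+J(D^2_{x,y}G).
\end{equation}

\begin{theorem}\label{tmain}
Let $G$ satisfy \eqref{eA} and $\BE\KS(G)^2=1$. Then
\begin{equation}\label{emain}
\dd(\KS(G),N)\le224\,\BE\int M_x^2\wedge M_x^3\,\lambda(dx).
\end{equation}
In particular, $\dd(\KS(G),N)\le224\,\BE\int M_x^p\,\lambda(dx)$ for every
$p\in[2,3]$.
\end{theorem}

Every centred square integrable Poisson functional is a KS-integral, so
Theorem~\ref{tbasic} also yields second order Poincar\'e inequalities. For
$F\in\dom D$ let $M^F_x:=m_x(|DF|,|D^2F|)$ and
\begin{align*}
\gamma_1&:=\bigg(\int\big[\BE(D_xF)^2(D_{x'}F)^2\big]^{1/2}
\big[\BE(D^2_{x,y}F)^2(D^2_{x',y}F)^2\big]^{1/2}
\,\lambda^3(d(x,x',y))\bigg)^{1/2},\\
\gamma_2&:=\bigg(\int\BE(D^2_{x,y}F)^2(D^2_{x',y}F)^2
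\,\lambda^3(d(x,x',y))\bigg)^{1/2},\\
\gamma_3&:=\int\BE|D_xF|^3\,\lambda(dx),\qquad
\gamma_3':=\bigg(\int\BE(D_xF)^4\,\lambda(dx)\bigg)^{1/2}.
\end{align*}

\begin{theorem}\label{tfunc}
Let $F\in\dom D$ with $\BE F=0$ and $\BE F^2=1$. Then
\begin{align}
\dd(F,N)&\le48\gamma_1+16\gamma_2+16(\gamma_3\wedge\gamma_3'),\label{eF1}\\
\dd(F,N)&\le3584\,\BE\int(M^F_x)^2\wedge(M^F_x)^3\,\lambda(dx).\label{eF2}
\end{align}
\end{theorem}

\begin{corollary}\label{crate}
Let $p\in(2,3]$ and $K\ge2$. For $t\ge1$, let $F_t\in\dom D$ be a
functional of a Poisson process with intensity measure $\lambda_t$ such
that
\begin{equation}\label{erate}
\Var F_t\ge t/K,\qquad \BE\int(M_x^{F_t})^p\,\lambda_t(dx)\le Kt.
\end{equation}
Then, with a constant $c$ depending only on $K$,
\[
\dd\bigg(\frac{F_t-\BE F_t}{\sqrt{\Var F_t}},N\bigg)\le c\,t^{-(p-2)/2}.
\]
Under \eqref{erate} this rate cannot be improved for either distance.
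\end{corollary}

\begin{remark}
If $G_x\equiv f(x)$, then \eqref{emain} becomes
$\dd(\KS(f),N)\le224\int\Psi(f)\,d\lambda$. Proposition~\ref{plower} gives
a matching lower bound for every $f\ge0$. For random integrands,
\eqref{emain} contains a Lindeberg theorem: a sequence of standardised
KS-integrals is asymptotically normal if $\BE\int M_x^2\,\lambda(dx)$
stays bounded and $\BE\int M_x^2\I\{M_x>\varepsilon\}\,\lambda(dx)\to0$
for each $\varepsilon>0$.
\end{remark}

\begin{remark}
Apart from constant factors, $\gamma_1,\gamma_2,\gamma_3$ are the terms of
the Wasserstein bound in \cite[Theorem~1.1]{LPS}. Hence the three
additional terms in \cite[Theorem~1.2]{LPS} can be dropped at the price of
a constant. The Kolmogorov bound in \cite[Theorem~2.1]{TY} is
$\hat\gamma_1+\frac12\hat\gamma_2+\hat\gamma_4+\hat\gamma_5+\hat\gamma_6$.
In the notation used there (without marks), $2\gamma_3'=\hat\gamma_4$, and
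the Cauchy--Schwarz inequality gives $2\gamma_1\le\hat\gamma_1$ and
$2\gamma_2\le\hat\gamma_2$. Thus \eqref{eF1} removes $\hat\gamma_5$ and
$\hat\gamma_6$ and allows $\hat\gamma_4$ to be replaced by $\gamma_3$.
\end{remark}

\begin{remark}
Let $\|\cdot\|_p$ be the norm of $L^p(\BP)$. By Minkowski's inequality,
the second condition in \eqref{erate} holds for some $K$ if
$\lambda_t(\BX)/t$, $\|D_xF_t\|_p$, $\|D^2_{x,y}F_t\|_p$ and
$\int\|D^2_{x,y}F_t\|_p\,\lambda_t(dy)$ are uniformly bounded. In this
setting \cite[Theorem~3.4]{Tr} gives the rate $t^{-(p-2)/p}$, which is
therefore not optimal. For $p=3$ the rate improves from $t^{-1/3}$ to
$t^{-1/2}$.
\end{remark}

\begin{remark}
We do not claim that our bounds are below \eqref{eLMS} for every $G$. Our
constants are larger, and several of the $T_i$ can benefit from
cancellations. In fact, by Proposition~\ref{pcounter}, no bound that is
valid for both distances can be dominated by a multiple of
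$T_1+\dots+T_5$.
\end{remark}

\section{Preliminaries}\label{spre}

We start with the known facts that we need; see \cite{Last,LP}. The
\emph{Mecke formula} states that
\begin{equation}\label{eMecke}
\BE\int H_z(\eta-\delta_z)\,\eta(dz)=\BE\int H_z(\eta)\,\lambda(dz)
\end{equation}
for measurable $H\ge0$. Consequently, a property that holds a.s.\ for
$\eta$ also holds a.s.\ for $\eta+\delta_x$ and $\eta+\delta_x+\delta_y$,
for almost all $x$ and $(x,y)$. Relations between difference operators are
understood in this sense.

If $G$ satisfies \eqref{eA} and $H\colon\bN\to\C$ is bounded and
measurable with $\BE\int|G_xD_xH|\,\lambda(dx)<\infty$, then
\cite[Lemma~3.1]{LMS} gives the \emph{integration by parts} formula
\begin{equation}\label{eIBP}
\BE H\KS(G)=\BE\int G_xD_xH\,\lambda(dx).
\end{equation}

For $t\in[0,1]$, construct $\eta_t$ by keeping each point of $\eta$
independently with probability $t$ and adding an independent Poisson
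process with intensity measure $(1-t)\lambda$. Then $\eta_t$ has the law
of $\eta$. Put $P_tH:=\BE[H(\eta_t)\mid\eta]$. For $H,H'\in\dom D$,
\begin{equation}\label{ecov}
\Cov(H,H')=\BE\int\int_0^1D_xH\,P_tD_xH'\,dt\,\lambda(dx);
\end{equation}
see \cite[Theorem~20.2]{LP}. If $F\in\dom D$ is centred and $L^{-1}$ is
the inverse Ornstein--Uhlenbeck generator, then $G_x:=-D_xL^{-1}F$
satisfies
\begin{equation}\label{eMehler}
\KS(G)=F,\qquad G_x=\int_0^1P_tD_xF\,dt,\qquad
D_yG_x=\int_0^1tP_tD^2_{x,y}F\,dt;
\end{equation}
see \cite[Sections~2 and 3]{LPS}.

Write $[t]_r:=\max\{-r,t\wedge r\}$ for the truncation at level $r>0$, so
that $\psi(t)=t[t]_1$. The following is a variant of the $p$-Poincar\'e
inequality of \cite{Tr}.

\begin{lemma}\label{lP}
If $H\colon\bN\to\R$ is measurable and $\BE|H|<\infty$, then
\[
\BE\psi(H-\BE H)\le2\,\BE\int\psi(D_xH)\,\lambda(dx).
\]
\end{lemma}
\begin{proof}
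We may assume that the right-hand side is finite. Since
$|D_x[H]_n|\le|D_xH|$, Fatou's lemma reduces the claim to bounded $H$,
which we may take to be centred. Then $H,[H]_1\in\dom D$, and
$|D_x[H]_1|\le q(|D_xH|)$ with $q(s):=2\wedge s$. By \eqref{ecov},
\[
\BE\psi(H)=\Cov(H,[H]_1)
\le\int\int_0^1\BE\big[|D_xH(\eta)|\,q(|D_xH(\eta_t)|)\big]\,dt\,\lambda(dx).
\]
The bounded variables $V:=|D_xH(\eta)|$ and $V':=|D_xH(\eta_t)|$ have the
same law. A primitive $Q$ of $q$ is convex, so that
$q(V')(V-V')\le Q(V)-Q(V')$. Taking expectations gives
$\BE Vq(V')\le\BE V'q(V')\le2\,\BE\psi(D_xH)$.
\end{proof}

From here to the end of Section~\ref{sK} we work under the assumptions of
Theorem~\ref{tbasic} and suppose, as we may, that $U_1,U_2,U_3$ are
finite. For a Lipschitz function $k\colon\R\to\C$ with $k(0)=0$ let
\[
\Gamma[k]:=\int G_x\,k(D_xX)\,\lambda(dx),\qquad
\Gamma:=\int G_xD_xX\,\lambda(dx).
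\]
Both are set to zero on the null set where
$\int|G_xD_xX|\,\lambda(dx)=\infty$.

\begin{lemma}\label{lG}
{\rm(i)} If $k$ has Lipschitz constant $\ell$, then
$|D_y\Gamma[k]|\le\ell S_y$, outside a null set that does not depend on
$k$.

{\rm(ii)} We have $\BE\Gamma=1$ and $\BE\psi(\Gamma-1)\le2U_3$.

{\rm(iii)} Let $f\colon\R\to\C$ be bounded and Lipschitz, and let
$W\colon\bN\to\C$ be bounded and measurable with
$|D_yW|\le c\,(1\wedge S_y)$ for a constant $c$. Then
\[
\bigg|\BE W\Big(Xf(X)-\int G_x\big(f(X+D_xX)-f(X)\big)\,\lambda(dx)\Big)\bigg|
\le c\,\|f\|_\infty U_2.
\]
\end{lemma}
\begin{proof}
If $\int|G_xD_xX|\,\lambda(dx)$ is finite at $\eta$ and at
$\eta+\delta_y$, then $D_y\Gamma[k]$ equals
\[
\int\Big(D_yG_x\,k(D_xX)
+(G_x+D_yG_x)\big(k(D_xX+D^2_{x,y}X)-k(D_xX)\big)\Big)\,\lambda(dx),
\]
which proves (i). Apply \eqref{eIBP} to $H=[X]_n$ and let $n\to\infty$.
By \eqref{eB} and dominated convergence, $\BE\Gamma=\BE X^2=1$. The rest
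of (ii) follows from (i) and Lemma~\ref{lP}. For (iii), apply \eqref{eIBP}
to $H=Wf(X)$ and note that
\[
D_xH=W\big(f(X+D_xX)-f(X)\big)+D_xW\,f(X+D_xX).
\]
After multiplication by $G_x$, the first summand is integrable by
\eqref{eB}, and the second has $L^1(\BP\otimes\lambda)$-norm at most
$c\|f\|_\infty U_2$.
\end{proof}

\section{Proof of the Wasserstein bound in Theorem~\ref{tbasic}}\label{sW}

We use the Stein equation twice, a device known from asymptotic expansions
\cite{Barbour}. For $h\in\Lip(1)$, the equation
$f'(w)-wf(w)=h(w)-\BE h(N)$ has a solution $f_h$ such that $|f_h|\le2$,
$|f_h'|\le1$ and $f_h'$ has Lipschitz constant at most $2$; see
\cite[Lemma~2.4]{CGS}. In particular,
\[
|f_h(w+t)-f_h(w)-tf_h'(w)|\le(2|t|)\wedge t^2\le2\psi(t).
\]
If $|W|\le1$ and $|D_yW|\le c\,(1\wedge S_y)$, Lemma~\ref{lG}(iii)
therefore yields
\begin{equation}\label{eStein}
\big|\BE W\big(h(X)-\BE h(N)\big)-\BE Wf_h'(X)(1-\Gamma)\big|
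\le2U_1+2cU_2.
\end{equation}

Fix $h\in\Lip(1)$ and put $g:=(f_h'-\BE f_h'(N))/2$. Then $g\in\Lip(1)$,
$|g|\le1$ and $\BE g(N)=0$. From \eqref{eStein} with $W=1$ and $c=0$, and
from $\BE\Gamma=1$, we get
\[
|\BE h(X)-\BE h(N)|\le2U_1+2\,|\BE g(X)(1-\Gamma)|.
\]
Now let $W:=[1-\Gamma]_1$. By Lemma~\ref{lG}(i) we can take $c=2$.
Moreover, $|1-\Gamma-W|\le\psi(\Gamma-1)$ and
$W(1-\Gamma)=\psi(\Gamma-1)$. Hence \eqref{eStein}, with $g$ in place of
$h$, gives
\[
|\BE g(X)(1-\Gamma)|\le\BE\psi(\Gamma-1)+|\BE Wg(X)|
\le2\,\BE\psi(\Gamma-1)+2U_1+4U_2.
\]
By Lemma~\ref{lG}(ii), we conclude that $d_W(X,N)\le6U_1+8U_2+8U_3$.\qed

\section{Proof of the Kolmogorov bound in Theorem~\ref{tbasic}}\label{sK}

We may assume that $U_1+U_2+U_3\le1/16$. Since $\BE\Gamma=1$, we have
$U_1>0$. Put $R:=1/(2U_1)\ge8$ and
\[
A(v):=\int G_x\big(e^{ivD_xX}-1\big)\,\lambda(dx),\qquad
Z:=\inf_{0<v\le R}\frac{\im A(v)}{v},\qquad
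\chi:=1\wedge(4Z-1)^+.
\]
Here $A(v)=\Gamma[k]$ for $k(t)=e^{ivt}-1$, $v\ge0$. The function $A$ is
continuous and $|A(v)|\le v\int|G_xD_xX|\,\lambda(dx)$, so $Z$ is
measurable and integrable. Letting $v\to0$ shows that $Z\le\Gamma$. Thus
\begin{equation}\label{egood}
\Gamma\ge Z>1/4\quad\text{on }\{\chi>0\}.
\end{equation}
Lemma~\ref{lG}(i) holds for all $v$ simultaneously, and therefore
\begin{equation}\label{eDA}
|D_yA(v)|\le vS_y,\qquad|D_yZ|\le S_y,\qquad|D_y\chi|\le4S_y.
\end{equation}
We need two lemmas. The first shows that the cut-off $\chi$ removes little
mass.

\begin{lemma}\label{lchi}
We have $\BE(1-\chi)\le8U_3$.
\end{lemma}
\begin{proof}
For $0<v\le R$ and $t\in\R$,
\[
\Big|t-\frac{\sin(vt)}v\Big|\le(2|t|)\wedge\frac{vt^2}2\le\frac R2\psi(t),
\]
because $R\ge4$. Hence $\BE Z\ge\BE\Gamma-RU_1/2=3/4$. With $V:=\BE Z-Z$
we obtain $2-4Z\le4V-1\le4V^2$, so that
$1-\chi\le1\wedge(4V^2)\le4\psi(V)$. Now use Lemma~\ref{lP} and
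\eqref{eDA}.
\end{proof}

\begin{lemma}\label{lcf}
Let $w(s):=(4+s^2/2)e^{-s^2/8}$. For $0<\xi\le R$,
\[
\big|\BE\chi e^{i\xi X}-\BE\chi e^{-\Gamma\xi^2/2}\big|
\le U_1\Big(\xi^2+\frac{\xi^3}6\Big)e^{-\xi^2/8}
+U_2\int_0^\xi w\big(\sqrt{\xi^2-u^2}\big)\,du.
\]
\end{lemma}
\begin{proof}
For $u\in[0,\xi]$ define
\[
\Lambda_u:=i\int_u^\xi A(v)\,dv,\qquad W_u:=\chi e^{\Lambda_u},\qquad
\tau:=\frac{\xi^2-u^2}2.
\]
Then $\re\Lambda_u\le-\tau Z$. By \eqref{egood},
$\re\Lambda_u\le-\tau/4$ on $\{\chi>0\}$, and so $|W_u|\le e^{-\tau/4}$.
We claim that
\begin{equation}\label{eDW}
|D_yW_u|\le(4+\tau)e^{-\tau/4}(1\wedge S_y).
\end{equation}
If $S_y\ge1$, this follows from the bound on $|W_u|$. Let $S_y<1$. If
$\chi$ vanishes at $\eta$ or at $\eta+\delta_y$, then
$|D_yW_u|\le|D_y\chi|e^{-\tau/4}$. Otherwise both values of $\Lambda_u$
lie in the half-plane $\{\re\zeta\le-\tau/4\}$, on which the exponential
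function has Lipschitz constant $e^{-\tau/4}$, and so
\[
|D_yW_u|\le\big(|D_y\chi|+|D_y\Lambda_u|\big)e^{-\tau/4}.
\]
By \eqref{eDA}, $|D_y\chi|\le4S_y$ and $|D_y\Lambda_u|\le\tau S_y$. This
proves \eqref{eDW}.

The derivative of $u\mapsto W_ue^{iuX}$ is $iW_u(X-A(u))e^{iuX}$. It is
dominated by the integrable variable $|X|+R\int|G_xD_xX|\,\lambda(dx)$.
Hence
\[
\BE\chi e^{i\xi X}-\BE\chi e^{\Lambda_0}
=i\int_0^\xi\BE W_u\big(X-A(u)\big)e^{iuX}\,du.
\]
By \eqref{eDW} and Lemma~\ref{lG}(iii) with $f(t)=e^{iut}$, the modulus of
the integrand is at most
$(4+\tau)e^{-\tau/4}U_2=w(\sqrt{\xi^2-u^2})\,U_2$.

It remains to replace $\Lambda_0$ by $-\Gamma\xi^2/2$. Since
$|e^{ivt}-1-ivt|\le(2v+v^2/2)\psi(t)$,
\[
\BE\big|\Lambda_0+\Gamma\xi^2/2\big|
\le\int_0^\xi\BE|A(v)-iv\Gamma|\,dv\le(\xi^2+\xi^3/6)\,U_1.
\]
On $\{\chi>0\}$ both $\Lambda_0$ and $-\Gamma\xi^2/2$ have real part at
most $-\xi^2/8$. The Lipschitz bound for the exponential function
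completes the proof.
\end{proof}

\begin{proof}[Proof of the Kolmogorov bound]
Consider the distribution functions
\[
H_1(z):=\BE\chi\I\{X\le z\},\qquad H_2(z):=\BE\chi\,\Phi(z/\sqrt\Gamma),
\]
where the expectations are taken over $\{\chi>0\}$. Both have total mass
$\BE\chi\ge1/2$, and $H_2'\le\sqrt{2/\pi}$ by \eqref{egood}. Their
Fourier--Stieltjes transforms $\hat H_1,\hat H_2$ are the two expectations
in Lemma~\ref{lcf}. Esseen's smoothing inequality (see
\cite[Section~II.12]{Shiryaev}), applied to $H_1/\BE\chi$ and
$H_2/\BE\chi$, states that
\[
\sup|H_1-H_2|\le\frac2\pi\int_0^R\frac{|\hat H_1(\xi)-\hat H_2(\xi)|}\xi\,d\xi
+\frac{24}{\pi R}\sup H_2'.
\]
We have
$\int_0^\infty(\xi+\xi^2/6)e^{-\xi^2/8}\,d\xi=4+\frac23\sqrt{2\pi}$. The
substitution $u=r\xi$ gives
\[
\int_0^\infty\frac1\xi\int_0^\xi w\big(\sqrt{\xi^2-u^2}\big)\,du\,d\xi
=\int_0^1\frac{dr}{\sqrt{1-r^2}}\int_0^\infty w(s)\,ds
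=\frac\pi2\cdot6\sqrt{2\pi}.
\]
Consequently,
\begin{equation}\label{eH12}
\sup|H_1-H_2|
\le\frac1\pi\Big(8+\frac43\sqrt{2\pi}+48\sqrt{2/\pi}\Big)U_1+6\sqrt{2\pi}\,U_2
\le16(U_1+U_2).
\end{equation}

Next we remove the random variance. Fix $z$ and put
$g(v):=\Phi(z/\sqrt v)$ for $v>0$. With $r=z/\sqrt v$,
\[
|g'(v)|=\frac{|r|\Phi'(r)}{2v}\le\frac1{8v},\qquad
|g''(v)|=\frac{|3r-r^3|\Phi'(r)}{4v^2}\le\frac1{4v^2}.
\]
For $v\ge1/4$, Taylor's formula yields
\[
|g(v)-g(1)-g'(1)(v-1)|\le\frac{v-1-\log v}4\le\frac{(v-1)^2}{4v}\le\psi(v-1).
\]
Since $|t|\le1+\psi(t)$, Lemmas~\ref{lG}(ii) and \ref{lchi} give
\[
|\BE\chi(\Gamma-1)|=|\BE(1-\chi)(\Gamma-1)|
\le\BE(1-\chi)+\BE\psi(\Gamma-1)\le10U_3.
\]
In view of \eqref{egood}, we obtain
\begin{equation}\label{eH2}
|H_2(z)-\Phi(z)\BE\chi|\le\tfrac{10}8U_3+2U_3\le4U_3.
\end{equation}
Finally,
\begin{align*}
\BP(X\le z)-\Phi(z)&=\big(H_1(z)-H_2(z)\big)+\big(H_2(z)-\Phi(z)\BE\chi\big)\\
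&\quad+\BE(1-\chi)\big(\I\{X\le z\}-\Phi(z)\big).
\end{align*}
By \eqref{eH12}, \eqref{eH2} and Lemma~\ref{lchi}, it follows that
$d_K(X,N)\le16U_1+16U_2+12U_3$.
\end{proof}

\section{Proofs of Theorems~\ref{tmain} and \ref{tfunc}}\label{scons}

The next lemma merges $U_1,U_2,U_3$ into one truncated moment.

\begin{lemma}\label{lM}
Let $a$ and $b$ be non-negative measurable random functions on $\BX$ and
$\BX^2$, with $b$ symmetric. If
\begin{equation}\label{edom}
\max\{|G_x|,|D_xX|\}\le a_x,\qquad
\max\{|D_yG_x|,|D^2_{x,y}X|\}\le b_{x,y},
\end{equation}
then $U_1+U_2+U_3\le14\,\BE\int\Psi(m_x(a,b))\,\lambda(dx)$.
\end{lemma}
\begin{proof}
The argument is pathwise. Write $m_x:=m_x(a,b)$, $B:=\{x:m_x\le1\}$ and
\[
r_y:=\int_Bm_xb_{x,y}\,\lambda(dx),\quad
j_y:=\int_Bm_x^2b_{x,y}\,\lambda(dx),\quad
l_y:=\int_{B^c}m_xb_{x,y}\,\lambda(dx).
\]
By Fubini's theorem,
\begin{equation}\label{ejl}
\int(j_y+l_y)\,\lambda(dy)\le\int\Psi(m_x)\,\lambda(dx).
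\end{equation}
The symmetry of $b$ and the Cauchy--Schwarz inequality give $r_y\le m_y$,
$r_y^2\le m_yj_y$ and
\[
S_y\le\int(2a_xb_{x,y}+b_{x,y}^2)\,\lambda(dx)\le2r_y+m_y^2+2l_y.
\]
Let $y\in B$. Since $2m_yr_y\le m_y^3+j_y$ and $\psi$ has Lipschitz
constant $2$,
\begin{align*}
|G_y|(1\wedge S_y)&\le2m_yr_y+m_y^3+2l_y\le2m_y^3+j_y+2l_y,\\
\psi(S_y)&\le(2r_y+m_y^2)^2+4l_y\le5(r_y^2+m_y^4)+4l_y\le5m_y^3+5j_y+4l_y.
\end{align*}
For $y\notin B$ we have $|G_y|(1\wedge S_y)\le m_y^2$ and
$\psi(S_y)\le S_y\le3m_y^2+2l_y$. In both cases
$|G_y|\psi(D_yX)\le\Psi(m_y)$. The sum of the three integrands is thus at
most $8\Psi(m_y)+6(j_y+l_y)$, and \eqref{ejl} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
We may assume that $\gamma:=\BE\int\Psi(M_x)\,\lambda(dx)<\infty$. Suppose
first that $G_x=0$ outside a set $B$ with $\lambda(B)<\infty$. Then $G$ is
integrable, and $X=\KS(G)$ is given by \eqref{epath}, with absolutely
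convergent integrals, at $\eta$, $\eta+\delta_x$, $\eta+\delta_y$ and
$\eta+\delta_x+\delta_y$. Taking differences gives
\[
D_xX=G_x+\KS(D_xG),\qquad D^2_{x,y}X=D_yG_x+D_xG_y+\KS(D^2_{x,y}G),
\]
where $\KS$ stands for the right-hand side of \eqref{epath}. Hence the
functions \eqref{eab} satisfy \eqref{edom}. Condition \eqref{eB} holds
because
\[
\BE\int|G_xD_xX|\,\lambda(dx)\le\BE\int_BM_x^2\,\lambda(dx)\le\lambda(B)+\gamma.
\]
Theorem~\ref{tbasic} and Lemma~\ref{lM} yield
$\dd(X,N)\le16\cdot14\,\gamma=224\gamma$.

In general, choose $B_n\uparrow\BX$ with $\lambda(B_n)<\infty$ and put
$G^n_x:=\I\{x\in B_n\}G_x$. Passing from $G$ to $G^n$ does not increase
$M_x$. By \eqref{eA} and by \eqref{evar} applied to $G-G^n$, we have
$\KS(G^n)\to\KS(G)$ in $L^2(\BP)$. In particular,
$\sigma_n^2:=\BE\KS(G^n)^2\to1$. The first part gives
\[
\dd(\KS(G^n)/\sigma_n,N)\le224\max\{\sigma_n^{-2},\sigma_n^{-3}\}\,\gamma.
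\]
Both distances are lower semicontinuous under $L^2$-convergence, so
\eqref{emain} follows. The last assertion holds since $\Psi(t)\le|t|^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfunc}]
Take $G$ as in \eqref{eMehler}, so that $X=F$. If $F_n$ is the projection
of $F$ on the $n$-th chaos, the two integrals in \eqref{eA} equal
$\sum_nn^{-1}\BE F_n^2$ and $\sum_n(1-n^{-1})\BE F_n^2$. Both are at most
one. Since $F\in\dom D$, condition \eqref{eB} holds as well.

By \eqref{eMehler}, $\|G_x\|_3\le\|D_xF\|_3$. Together with
$\BE\int G_x^2\,\lambda(dx)\le1$ and H\"older's inequality, this shows
that
\[
U_1\le\BE\int|G_x|(D_xF)^2\,\lambda(dx)\le\gamma_3\wedge\gamma_3'.
\]
With $\rho^2:=\BE\int S_y^2\,\lambda(dy)$ we also have $U_2\le\rho$ and
$U_3\le\rho^2$. We estimate $\rho$ as in \cite[Section~4]{LPS}. By
\eqref{eMehler},
\[
S_y\le\int_0^1\BE\big[tS^{1,t}_y+S^{2,t}_y+tS^{3,t}_y\,\big|\,\eta\big]\,dt,
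\]
where $S^{1,t}_y,S^{2,t}_y,S^{3,t}_y$ are the integrals with respect to
$\lambda(dx)$ of
\[
|D^2_{x,y}F(\eta_t)D_xF(\eta)|,\qquad
|D_xF(\eta_t)D^2_{x,y}F(\eta)|,\qquad
|D^2_{x,y}F(\eta_t)D^2_{x,y}F(\eta)|.
\]
Write their squares as double integrals, and separate the factors
depending on $\eta$ from those depending on $\eta_t$ by the
Cauchy--Schwarz inequality. This bounds their
$L^2(\BP\otimes\lambda)$-norms by $\gamma_1$, $\gamma_1$ and $\gamma_2$,
respectively. Hence $\rho\le(3\gamma_1+\gamma_2)/2$. If $\rho\le1$,
Theorem~\ref{tbasic} gives $\dd(F,N)\le16U_1+32\rho$. For $\rho>1$ the
same bound holds because $\dd(F,N)\le2$. This proves \eqref{eF1}.

For \eqref{eF2}, let $\bar P:=\int_0^1P_t\,dt$. Then \eqref{edom} holds
with
\[
a_x:=|D_xF|+\bar P|D_xF|,\qquad b_{x,y}:=|D^2_{x,y}F|+\bar P|D^2_{x,y}F|,
\]
and Minkowski's inequality gives $m_x(a,b)\le M^F_x+\bar PM^F_x$. The
function $\Psi_0(t):=t^3/(1+t)$ is increasing and convex on $[0,\infty)$,
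with $\Psi_0\le\Psi$ and $\Psi(2t)\le16\Psi_0(t)$. By Jensen's inequality,
\[
\BE\Psi(m_x(a,b))\le16\,\BE\Psi_0\Big(\frac{M^F_x+\bar PM^F_x}2\Big)
\le16\,\BE\Psi(M^F_x).
\]
Theorem~\ref{tbasic} and Lemma~\ref{lM} give \eqref{eF2}, as
$16\cdot14\cdot16=3584$.
\end{proof}

The upper bound in Corollary~\ref{crate} follows from \eqref{eF2} and
$\Psi(t)\le|t|^p$. Its optimality is shown in Section~\ref{slower}.

\section{Integrands with summable interactions}\label{sapp}

We now evaluate \eqref{emain} under moment conditions on $G$. Fix
$p\in(2,3]$, $K\ge1$, a non-negative $w\in L^2(\lambda)\cap L^p(\lambda)$
and a symmetric measurable $\kappa\colon\BX^2\to[0,1]$ with
$\int\kappa(x,z)\,\lambda(dz)\le K$ for all $x$. Let $\bN_k$ be the set of
sums of at most $k$ Dirac measures. We assume that, for all $x,y,z\in\BX$
and $\nu\in\bN_2$,
\begin{equation}\label{eloc}
\begin{gathered}
\|G_z\|_p\le w(z),\qquad\|D_xG_z(\eta+\nu)\|_p\le w(z)\kappa(x,z),\\
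\|D^2_{x,y}G_z(\eta+\nu)\|_p\le w(z)\kappa(x,z)\kappa(y,z).
\end{gathered}
\end{equation}
These conditions imply \eqref{eA}.

\begin{theorem}\label{tloc}
Assume \eqref{eloc} and $\sigma^2:=\Var\KS(G)>0$. Then, with a constant
$c$ depending only on $K$,
\[
\dd(\KS(G)/\sigma,N)\le c\,\sigma^{-p}\int w^p\,d\lambda.
\]
\end{theorem}

In the proof, $|\cdot|_r$ denotes the norm of $L^r(\lambda)$.

\begin{lemma}\label{lJ}
Let $h$ be measurable with $\|H_z(\eta+\nu)\|_p\le h(z)$ for all $z\in\BX$
and $\nu\in\bN_2$. Then $\|J(H)\|_p\le4(|h|_1+|h|_p)$.
\end{lemma}
\begin{proof}
By homogeneity we may assume that $|h|_1+|h|_p=1$, and then $|h|_2\le1$.
The second integral in $J(H)$ has norm at most one by Minkowski's
inequality. Denote the first by $\Sigma$, and put $\eta(h):=\int h\,d\eta$.
By \eqref{eMecke}, the set $\{h=0\}$ a.s.\ does not contribute to
$\Sigma$. H\"older's inequality for the measure $\eta$, followed by
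\eqref{eMecke}, gives
\[
\BE\Sigma^p\le\int_{\{h>0\}}h(z)^{1-p}\,
\BE\big[|H_z|^p(h(z)+\eta(h))^{p-1}\big]\,\lambda(dz).
\]
Here $(h(z)+\eta(h))^{p-1}\le2h(z)^{p-1}+2+2\eta(h)^2$. Two more
applications of \eqref{eMecke} show that
\[
\BE|H_z|^p\eta(h)^2\le h(z)^p\big(|h|_1^2+|h|_2^2\big)\le2h(z)^p.
\]
Thus $\BE\Sigma^p\le\int(2h^p+6h)\,d\lambda\le6$, and $\|\Sigma\|_p\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tloc}]
Put $v(x):=(\int w(z)^p\kappa(x,z)\,\lambda(dz))^{1/p}$. Then
$\int v^p\,d\lambda\le K\int w^p\,d\lambda$, and H\"older's inequality
gives $|w\kappa(x,\cdot)|_r\le Kv(x)$ for $r\in[1,p]$. Let $a,b$ be as in
\eqref{eab}. Lemma~\ref{lJ} yields $\|a_x\|_p\le w(x)+8Kv(x)$.

Fix $x$ and $r\in\{1,2\}$, and let $H_z:=|D^2_{x,\cdot}G_z|_r$. By
Minkowski's inequality, $\|H_z(\eta+\nu)\|_p\le Kw(z)\kappa(x,z)$ for
$\nu\in\bN_2$, and
\[
|b_{x,\cdot}|_r\le|D_xG_\cdot|_r+|D_\cdot G_x|_r+J(H).
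\]
The three summands have $L^p(\BP)$-norms at most $Kv(x)$, $Kw(x)$ and
$8K^2v(x)$. Altogether, $\|M_x\|_p\le26K^2(w(x)+v(x))$. It remains to
apply Theorem~\ref{tmain} to $G/\sigma$.
\end{proof}

\begin{example}
Let $\lambda$ be the Lebesgue measure $\lambda_d$ on $\R^d$, and let
$G_z=0$ outside a Borel set $B$ of finite volume. Suppose that, for some
$q>p$ and $C>0$ and for all $x,z\in\R^d$ and $\nu\in\bN_4$,
\[
\|G_z(\eta+\nu)\|_q\le C,\qquad
\BP(D_xG_z(\eta+\nu)\ne0)\le C(1+|x-z|)^{-\beta},
\]
where $\alpha:=\beta(1/p-1/q)/2>d$. This is a polynomial stabilisation
condition. The probability that $D^2_{x,y}G_z(\eta+\nu)\ne0$,
$\nu\in\bN_2$, is at most $2C(1+\max\{|x-z|,|y-z|\})^{-\beta}$. By
H\"older's inequality, \eqref{eloc} holds with
$\kappa(x,z)=(1+|x-z|)^{-\alpha}$ and $w$ a multiple of $\I_B$. If
$\sigma^2$ is of order $\lambda_d(B)$, both distances are
$O(\lambda_d(B)^{-(p-2)/2})$. Any moment of order $q>3$, with $\beta$
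large enough, thus gives the rate $\lambda_d(B)^{-1/2}$.
\end{example}

\begin{example}
Let $\BX=\R^d\times\R$ and $\lambda=\lambda_d\otimes\mathbb Q$, where
$\mathbb Q$ is a centred probability measure with
$0<\int|u|^p\,\mathbb Q(du)<\infty$. Let $h\colon\R^d\to[0,1]$ be even and
integrable, and let $\varphi>0$ be twice continuously differentiable with
$|\varphi|,|\varphi'|,|\varphi''|\le1$. For $0<\lambda_d(B)<\infty$, put
\[
G_{(s,u)}:=\I\{s\in B\}\,u\,\varphi\Big(\int h(s-s')\,\eta(d(s',u'))\Big).
\]
Then \eqref{eloc} holds with $w(s,u)=\I\{s\in B\}|u|$ and
$\kappa((s,u),(s',u'))=h(s-s')$. The second term in \eqref{evar} vanishes
because $\mathbb Q$ is centred, so $\sigma^2$ is a positive multiple of
$\lambda_d(B)$. Both distances are therefore
$O(\lambda_d(B)^{-(p-2)/2})$. The Kolmogorov bound in \eqref{eLMS}
contains $\BE\int G_x^4\,\lambda(dx)$ and gives no information unless
$\mathbb Q$ has a fourth moment. The Wasserstein bound there needs a third
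moment.
\end{example}

\section{Lower bounds}\label{slower}

In this section $c$ and $C$ are positive absolute constants whose values
may vary. We first show that \eqref{emain} can be reversed for
non-negative deterministic integrands. Reversed Berry--Esseen inequalities
for independent sums go back to \cite{HB}.

\begin{proposition}\label{plower}
If $f\colon\BX\to[0,\infty)$ is measurable with $\int f^2\,d\lambda=1$,
then
\[
\min\{d_W(\KS(f),N),d_K(\KS(f),N)\}\ge c\int f^2\wedge f^3\,d\lambda.
\]
\end{proposition}
\begin{proof}
The characteristic function of $X:=\KS(f)$ is $e^{-\xi^2/2+\zeta(\xi)}$,
where
\[
\zeta(\xi):=\int k(\xi f)\,d\lambda,\qquad k(t):=e^{it}-1-it+t^2/2.
\]
For $t>0$ we have $\re k(t)>0$ and $-t^2/2\le\im k(t)<0$. The function
$\re k-\im k$ behaves like $t^3/6$ at zero and like $t^2/2$ at infinity,
so it is at least $c\Psi$ on $(0,\infty)$. Let $\xi\in[1/2,1]$. Then
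$\zeta=\zeta(\xi)$ satisfies
\[
|\zeta|\ge c\int\Psi(f)\,d\lambda,\qquad\re\zeta\ge0,\qquad
-1/2\le\im\zeta\le0.
\]
For $s\in[0,1]$, the number $\zeta e^{s\zeta}$ has modulus at least
$|\zeta|$ and argument in $[-\pi/2-1/2,0]$. Since $\pi/4+1/2<\pi/2$,
\[
\re\big(e^{i\pi/4}(e^\zeta-1)\big)
=\int_0^1\re\big(e^{i\pi/4}\zeta e^{s\zeta}\big)\,ds
\ge c\int\Psi(f)\,d\lambda.
\]
Fix a smooth probability density $\vartheta$ supported by $[1/2,1]$, and
consider the Schwartz function
$g(t):=\re(e^{i\pi/4}\int\vartheta(\xi)e^{i\xi t}\,d\xi)$. The last
display gives $\BE g(X)-\BE g(N)\ge c\int\Psi(f)\,d\lambda$. The left-hand
side is bounded both by $\|g'\|_\infty d_W(X,N)$ and by
$d_K(X,N)\int|g'(t)|\,dt$.
\end{proof}

To see that the rate in Corollary~\ref{crate} is optimal, let
$F_t=\KS(f_t)$, where $f_t$ equals $1$ on a set of measure $t$, equals
$\sqrt t$ on a disjoint set of measure $t^{-(p-2)/2}$, and vanishes
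elsewhere. Then $M^{F_t}_x=f_t(x)$, $\int f_t^p\,d\lambda_t=2t$ and
$t\le\Var F_t\le2t$, so \eqref{erate} holds. By
Proposition~\ref{plower}, both distances are at least $c\,t^{-(p-2)/2}$.

Finally we return to \eqref{eLMS}. The standard inequality
$d_K(\cdot,N)\le2\sqrt{d_W(\cdot,N)}$ shows that
$d_K(\KS(G),N)\le2(T_1+\dots+T_5)^{1/2}$. The exponent $1/2$ cannot be
increased. Our example steers a martingale into an atom, in the spirit of
Bolthausen's constructions \cite{Bolt}.

\begin{proposition}\label{pcounter}
For each $\varepsilon\in(0,1/2]$ there are a finite measure $\lambda$ and
a bounded integrand $G$ such that $\BE\KS(G)^2=1$,
\[
T_1+\dots+T_5\le C\varepsilon^2\qquad\text{and}\qquad
d_K(\KS(G),N)\ge c\,\varepsilon.
\]
\end{proposition}
\begin{proof}
We recall from \cite[Corollary~2.2]{LMS} that, if $D_xG_yD_yG_x=0$ for all
$x,y$, then $T_2=0$ and
\begin{align*}
T_1^2&=\BE\int\Big(\int D_y(G_x^2)\,\lambda(dx)\Big)^2\lambda(dy),\qquad
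T_3=\BE\int|G_x|^3\,\lambda(dx),\\
T_4&=\BE\int|G_xD_xG_y|\big(2|G_x|+2|G_y|+|D_xG_y|\big)\,\lambda^2(d(x,y)),\\
T_5&=2\,\BE\int\big(|D_yG_z|+|D^2_{x,y}G_z|\big)
\big(|D_z(G_xD_xG_y)|+2|G_xD_xG_y|\big)\,\lambda^3(d(x,y,z)).
\end{align*}
Let $\BX=\{0,1,2\}$ and $\lambda=n\delta_0+\delta_1+\delta_2$. Put
$s:=\sqrt{(1-2\varepsilon^2)/n}$, $Y:=s(\eta(\{0\})-n)$ and
\[
G_0:=s,\qquad G_1:=[Y]_\varepsilon,\qquad G_2:=\sqrt{2\varepsilon^2-G_1^2}.
\]
As $n\to\infty$, $Y$ converges in law to a centred normal variable with
variance $1-2\varepsilon^2\in[1/2,1]$. We can therefore fix $n$ such that
\[
s\le\varepsilon^2,\qquad\BP(|Y|\le\varepsilon)\ge c\varepsilon,\qquad
\BP(|Y|\le2\varepsilon)\le C\varepsilon.
\]

We have $D_xG_y\equiv0$ unless $x=0$ and $y\ne0$, so the above formulae
apply. Since $\int G_x^2\,\lambda(dx)\equiv1$, the variance \eqref{evar}
is one and $T_1=0$. The first factor in $T_5$ vanishes for $y\ne0$ and the
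second for $y=0$, so $T_5=0$. The map $t\mapsto\sqrt{2\varepsilon^2-t^2}$
has Lipschitz constant one on $[-\varepsilon,\varepsilon]$. Hence
$|D_0G_y|\le s\I\{|Y|\le2\varepsilon\}$, and
\[
T_3\le s+3\varepsilon^3\le C\varepsilon^2,\qquad
T_4\le6ns^2(s+\varepsilon)\,\BP(|Y|\le2\varepsilon)\le C\varepsilon^2.
\]
On the other hand, by \eqref{epath},
\[
\KS(G)=Y+G_1(\eta(\{1\})-1)+G_2(\eta(\{2\})-1).
\]
This is zero whenever $|Y|\le\varepsilon$, $\eta(\{1\})=0$ and
$\eta(\{2\})=1$. Thus $\KS(G)$ has an atom of mass at least
$e^{-2}\BP(|Y|\le\varepsilon)$, and $d_K(\KS(G),N)$ is at least half of
this mass.
\end{proof}

\end{document}
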